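\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\forms}{\wedge^{\bullet,\bullet}}
\newcommand{\step}[2]{\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\par\noindent}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
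\DeclareMathOperator{\diag}{diag}

\title{A short computation of the Bott-Chern cohomology of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Angella and H. Kasuya proved that an explicit finite-dimensional double complex computes the Bott-Chern cohomology of solvmanifolds of splitting type and of complex parallelizable solvmanifolds. We give one short proof for both classes: the orthogonal complement of their complex has exact rows and columns. The argument uses no spectral sequences and no structure theory of double complexes. It does not assume the theorems of Y. Sakane and H. Kasuya on Dolbeault cohomology, which are proved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Besides the cohomologies of its rows and columns, a double complex $(A^{\bullet,\bullet},\del,\delbar)$ has a \emph{Bott-Chern cohomology} and an \emph{Aeppli cohomology},
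\[
H_{BC}(A):=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar},
\qquad
H_{A}(A):=\frac{\ker\del\delbar}{\im\del+\im\delbar}.
\]
Let $\forms X$ be the double complex of forms on a compact complex manifold $X$. We say that a sub-complex \emph{computes} a cohomology of $X$ if its inclusion induces an isomorphism in that cohomology in every bi-degree.

A \emph{solvmanifold} is a quotient $\Gamma\backslash G$ of a connected simply-connected solvable Lie group by a lattice, that is, a discrete co-compact subgroup. We endow it with a left-invariant complex structure. For $G$ nilpotent, invariant forms were shown to compute the Dolbeault cohomology under various hypotheses in \cite{sakane,cfgu,console-fino}, and the Bott-Chern cohomology in \cite{angella}; the recent preprint \cite{hst} removes these hypotheses. For $G$ solvable, invariant forms have to be twisted by characters. In this way H. Kasuya found a finite-dimensional complex $B_\Gamma$ computing the Dolbeault cohomology for two classes of solvmanifolds \cite{kasuya-mathz,kasuya-mrl}; see also \cite{cfk}. D. Angella and H. Kasuya then proved the following result \cite[Theorems 2.16 and 2.22]{ak}.

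\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:split} and Theorem \ref{thm:par}).}
{\itshape Let $X=\Gamma\backslash G$ be a solvmanifold with a left-invariant complex structure. Suppose that $X$ is of splitting type (Assumption \ref{ass:split}), or that $G$ is a complex Lie group. Then the explicit finite-dimensional sub-complex $C_\Gamma=B_\Gamma+\bar B_\Gamma$ of $\forms X$ computes the Bott-Chern cohomology of $X$.}
\smallskip

The proof in \cite{ak} gets injectivity from a fourth-order Laplacian. It gets surjectivity from Kasuya's models for the Dolbeault and de Rham cohomologies, together with a study of de Rham classes of pure type. The shortest route that we know in the later literature is the one in \cite[\S\S2--3]{kasuya-stelzig}, and it has three stages. The first consists of Kasuya's two Dolbeault theorems. They rest on Borel's spectral sequence with coefficients in flat line bundles, on a vanishing theorem for such bundles on tori and, for complex $G$, on Sakane's theorem. The second passes from $B_\Gamma$ to $C_\Gamma$ by means of the Hodge-$*$-operator, as in \cite{ak}. The third is J. Stelzig's theorem that a map inducing isomorphisms in row and column cohomology induces one in Bott-Chern cohomology, which is deduced in \cite{stelzig} from the decomposition of double complexes into squares and zigzags.

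In this note we replace all three stages by a direct argument. We show that every $\delbar$-harmonic form lies in $B_\Gamma$, by writing down two homotopies: the contraction with a vector field, and a homotopy along the fibres of a map from $X$ to a torus. It follows that $C_\Gamma^\perp$ has exact columns and, being stable under conjugation, exact rows. A four-line induction then gives $H_{BC}(C_\Gamma^\perp)=0$. Apart from elementary Lie theory and Fourier series, we quote only the Hodge theorem for $\delbar$ and, for complex $G$, Mostow's theorem that $\Gamma$ meets the nilradical in a lattice.

Several ingredients have precedents. Lemma \ref{lem:exact} is a special case of Stelzig's theorem (see also \cite[Lemma 1.18]{stelzig-pluri}), and its proof is the usual staircase argument, as in \cite[Theorem 1.3]{ak}. The decomposition of $C_\Gamma$ by weights appears in \cite[\S3]{kasuya-stelzig}. Kasuya \cite{kasuya-mrl} discards weights by using that a connected Lie group acts trivially on its Lie algebra cohomology, and our first homotopy is a form of this principle. The second one is the standard patching of local homotopies.

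\section{Computing cohomologies by means of orthogonal summands}

\subsection{Double complexes with exact rows and columns}

\begin{lem}\label{lem:exact}
Let $K$ be a bounded double complex on which $\ker\del=\im\del$ and $\ker\delbar=\im\delbar$. Then $H_{BC}(K)=H_A(K)=0$.
\end{lem}

\begin{proof}
Let $\omega\in K^{p,q}$ satisfy $\del\omega=\delbar\omega=0$. We prove that $\omega\in\im\del\delbar$ by induction on $q$, the claim being trivial for $q\ll0$. Write $\omega=\delbar\eta$ with $\eta\in K^{p,q-1}$. Then $\del\eta\in K^{p+1,q-1}$ is killed by $\del$ and by $\delbar$, so $\del\eta=\del\delbar\xi$ by induction. Hence $\eta=\delbar\xi+\del\zeta$ for some $\zeta$, and $\omega=-\del\delbar\zeta$.

If $\eta$ is any element with $\del\delbar\eta=0$, then again $\del\eta=\del\delbar\xi$, and so $\eta=\delbar\xi+\del\zeta$.
\end{proof}

\subsection{Compact complex manifolds}\label{subsec:hodge}

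Let $X$ be a compact Hermitian manifold. A form will be called \emph{harmonic} if it lies in $\Harm:=\ker\delbar\cap\ker\delbar^*$. We use the Hodge theorem in the following form \cite[Chapter IV]{wells}. The space $\Harm$ is finite-dimensional and maps isomorphically onto the Dolbeault cohomology. The Laplacian $\delbar\,\delbar^*+\delbar^*\delbar$ has kernel $\Harm$ and image $\Harm^\perp$. Its Green operator $\mathcal G$ is continuous in the $\mathcal C^\infty$ topology, and $\kappa:=\delbar^*\mathcal G$ satisfies
\begin{equation}\label{eq:hodge}
\delbar\kappa+\kappa\delbar=\id\qquad\text{on }\Harm^\perp .
\end{equation}

Call $V\subseteq\forms X$ \emph{reducing} if it is a finite-dimensional bi-graded sub-space stable under $\de$ and $\de^*$. In this case $\forms X=V\oplus V^\perp$, and both summands are stable under $\del$, $\delbar$ and their adjoints. So the orthogonal projection onto $V$ commutes with the Laplacian; hence it preserves $\Harm$ and commutes with $\kappa$. In particular, the $\delbar$-cohomology of $V$ is $\Harm\cap V$, and $V$ computes the Dolbeault cohomology if and only if $\Harm\subseteq V$.

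\begin{prop}\label{prop:criterion}
Let $B$ be reducing, with $\Harm\subseteq B$. Then $C:=B+\bar B$ computes the Dolbeault, Bott-Chern and Aeppli cohomologies of $X$.
\end{prop}

\begin{proof}
Since $\de$ and $\de^*$ are real, $C$ is reducing, so $\forms X=C\oplus C^\perp$ as double complexes. The space $C^\perp\subseteq\Harm^\perp$ is stable under $\kappa$, so it is exact for $\delbar$ by \eqref{eq:hodge}. It is stable under conjugation, so it is exact for $\del$ too. Now apply Lemma \ref{lem:exact}.
\end{proof}

To locate the harmonic forms, we use the following observation.

\begin{lem}\label{lem:homotopy}
Let $V\subseteq\forms X$ be a $\delbar$-stable sub-space, and let $k\colon V\to\forms X$ be linear. If $E:=\delbar k+k\delbar$ maps $V$ bijectively onto $V$, then $\Harm\cap V=0$.
\end{lem}

\begin{proof}
Write $\omega\in\Harm\cap V$ as $E\eta$ with $\eta\in V$. Then $E\delbar\eta=\delbar\omega=0$, so $\delbar\eta=0$. Thus $\omega=\delbar k\eta$ is both harmonic and $\delbar$-exact, hence zero.
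\end{proof}

\section{Applications}

Let $X=\Gamma\backslash G$ be a solvmanifold with a left-invariant complex structure $J$ and a left-invariant Hermitian metric. We view $\g_\C=\g^{1,0}\oplus\g^{0,1}$ and $\forms\g^*_\C$ as the invariant vector fields and forms on $X$. The \emph{coefficients} of a form are taken in a basis of $\forms\g_\C^*$. An invariant vector field $W$ has constant divergence, which is zero because $X$ is compact. So the adjoint of $W$ on functions is $-\bar W$. Consequently,
\begin{equation}\label{eq:matrix}
\text{$\de$, $\delbar$ and their adjoints act on coefficients by matrices with entries in $\g_\C\oplus\C$.}
\end{equation}
If $Z\in\g^{0,1}$ and $\ad_Z$ commutes with $J$, then the Lie derivative $\Lie_Z$ preserves bi-degrees. Cartan's formula $\Lie_Z=\de\iota_Z+\iota_Z\de$ then reduces to
\begin{equation}\label{eq:cartan}
\Lie_Z=\delbar\iota_Z+\iota_Z\delbar .
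\end{equation}

\subsection{Complex parallelizable nilmanifolds}

We begin with a short proof of Sakane's theorem. It is needed only in \S\ref{subsec:par}.

\begin{prop}[{\cite[Theorem 1]{sakane}}]\label{prop:sakane}
If $G$ is a complex nilpotent Lie group, then $\forms\g_\C^*$ computes the Dolbeault cohomology of $X$.
\end{prop}

\begin{proof}
The space $\forms\g_\C^*$ is reducing by \eqref{eq:matrix}, so we have to show that harmonic forms have constant coefficients. For $W\in\g_\C$, let $D_W$ be the operator that applies $W$ to each coefficient. Let $0=\z_0\subseteq\z_1\subseteq\cdots$ be the ascending central series of $\g_\C$. We prove by induction on $j$ that $D_W\Harm=0$ for all $W\in\z_j$.

For $W\in\z_j$, the commutators of $D_W$ with $\delbar$ and $\delbar^*$ are matrices with entries in $\z_{j-1}$, by \eqref{eq:matrix}. They kill $\Harm$ by induction, so $D_W\Harm\subseteq\Harm$.

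Since $\g^{1,0}$ and $\g^{0,1}$ are commuting conjugate ideals, it suffices to treat $W=Z$ and $W=\bar Z$ for $Z\in\z_j\cap\g^{0,1}$. The operator $\Lie_Z-D_Z$ is the constant matrix induced by $\ad_Z$. So it commutes with $D_Z$, and $(\Lie_Z-D_Z)^m=0$ for some $m$. Hence, for $\omega\in\Harm$, the harmonic form $D_Z^m\omega$ is a linear combination of the forms $\Lie_Z^iD_Z^{m-i}\omega$ with $i\geq1$. These are $\delbar$-exact by \eqref{eq:cartan}, so $D_Z^m\omega=0$. Thus, on the finite-dimensional space $\Harm$, the operator $D_Z$ is nilpotent and commutes with its adjoint $-D_{\bar Z}$. Therefore both vanish on $\Harm$.
\end{proof}

\subsection{Complex solvmanifolds}

The following properties are shared by our two classes. A \emph{character} is a smooth homomorphism to $\C^*$, and the subscript $\mathrm s$ denotes the semi-simple part of an operator.

\begin{assumption}\label{ass:general}
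There are connected Lie subgroups $N,S\subseteq G$, with $J$-invariant Lie algebras $\n,\s$, such that:
\begin{enumerate}
\item\label{a1} $N$ is closed and contains $[G,G]$, $G=N\cdot S$, and $F:=(\Gamma\cap N)\backslash N$ is compact;
\item\label{a2} $\Ad_h$ commutes with $J$ for every $h\in S$;
\item\label{a3} there are a basis $Z_1,\dots,Z_r$ of $\g^{1,0}$ and characters $a_1,\dots,a_r$ of $G/N$ such that $(\Ad_h)_{\mathrm s}Z_j=a_j(h)Z_j$ for every $h\in S$;
\item\label{a4} $\forms\n_\C^*$ computes the Dolbeault cohomology of $F$.
\end{enumerate}
\end{assumption}

Such an $X$ fibres over a torus. Choose a $J$-invariant sub-space $\vv\subseteq\s$ with $\g=\vv\oplus\n$. The group $G/N$ is Abelian and simply-connected, so the exponential identifies it with $\vv$. Hence
\[
\vv\times N\to G,\qquad (v,g)\mapsto g\exp v,
\]
is a diffeomorphism. It is holomorphic because, by \eqref{a2}, $S$ is a complex Lie group whose right translations on $G$ are holomorphic. The image of $\Gamma$ in $\vv$ is co-compact. It is also discrete: modulo $\Gamma\cap N$, every element of $\Gamma$ is $g\exp v$ with $g$ in a fixed compact subset of $N$. The quotient of $\vv$ by this image is thus a complex torus $T$. We get a projection $\pi\colon X\to T$ and, for each ball $U\subset\vv$ that injects into $T$, a biholomorphism
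\begin{equation}\label{eq:chart}
U\times F\simeq\pi^{-1}(U).
\end{equation}

Let $\theta_1,\dots,\theta_r$ be the invariant $(1,0)$-forms dual to $Z_1,\dots,Z_r$, and use the metric $\sum_j\theta_j\odot\bar\theta_j$. For a multi-index $I$, write $\theta_I$ and $a_I$ for the corresponding products. Let $\hat T$ be the group of characters of $T$, that is, of characters of $G$ trivial on $N$ and on $\Gamma$. They are unitary. For $\chi\in\hat T$ and a character $\mu$ of $G/N$, define the \emph{block}
\[
V_{\chi,\mu}:=\C\left\langle \chi\,\theta_I\wedge\bar\theta_L \;\middle|\; a_I\bar a_L=\mu\right\rangle\subseteq\forms X,
\]
and set
\begin{equation}\label{eq:B}
B:=\sum_{\chi/\mu\text{ holomorphic}}V_{\chi,\mu}.
\end{equation}
A holomorphic unitary character is trivial. So, for each of the finitely many $\mu=a_I\bar a_L$, at most one unitary character $\chi$ makes $\chi/\mu$ holomorphic. In particular, $B$ is finite-dimensional.

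\begin{lem}\label{lem:blocks}
Every block is reducing, and hence so is $B$.
\end{lem}

\begin{proof}
A character of $G/N$ is determined by its restriction to $S$. So, by \eqref{a3}, $V_{1,\mu}$ is the joint generalized eigenspace in $\forms\g_\C^*$ of the pull-backs $\Ad_h^*$, $h\in S$, for the eigenvalues $\mu(h)$. These pull-backs commute with $\de$, so $\de$ preserves $V_{1,\mu}$. The form $\de\chi/\chi$ is bi-invariant, hence lies in $V_{1,1}$. Therefore $\de$ preserves $V_{\chi,\mu}=\chi V_{1,\mu}$.

By \eqref{eq:matrix}, $\de^*$ preserves $\chi\cdot\forms\g_\C^*=\bigoplus_\mu V_{\chi,\mu}$. The summands are orthogonal and $\de$-stable, so $\de^*$ preserves each of them.
\end{proof}

\begin{thm}\label{thm:general}
Under Assumption \ref{ass:general}, every harmonic form lies in $B$. Hence $B$ computes the Dolbeault cohomology of $X$, and $B+\bar B$ computes its Dolbeault, Bott-Chern and Aeppli cohomologies.
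\end{thm}

\begin{proof}
Let $K$ be the space of forms orthogonal to all the blocks. It is $\delbar$-stable by Lemma \ref{lem:blocks}.

\step{1}{If $\chi/\mu$ is not holomorphic, then $\Harm\cap V_{\chi,\mu}=0$.}
The group $S$ acts on $V_{\chi,\mu}$ by right translations: $R_h^*(\chi\theta)=\chi(h)\,\chi\Ad_{h^{-1}}^*\theta$ for $\theta\in V_{1,\mu}$. The only eigenvalue of $R_h^*$ is $(\chi/\mu)(h)$. By Lie's theorem, this action is triangular in some basis. Differentiating, we see that for $Z\in\s_\C$ the operator $\Lie_Z$ on $V_{\chi,\mu}$ is triangular, with all diagonal entries equal to $\lambda(Z)$, where $\lambda$ is the differential of $\chi/\mu$ at the identity. By hypothesis, $\lambda$ does not vanish on $\g^{0,1}=\s^{0,1}+\n^{0,1}$. It vanishes on $\n_\C$, so $\lambda(Z)\neq0$ for some $Z\in\s^{0,1}$. Then $\Lie_Z$ is bijective on $V_{\chi,\mu}$. By \eqref{eq:cartan}, Lemma \ref{lem:homotopy} applies with $k=\iota_Z$.

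\step{2}{We have $\Harm\cap K=0$.}
Let $v_1,\dots,v_n$ be complex linear coordinates on $\vv$. In a chart \eqref{eq:chart}, compare the coframe $\{\theta_j,\bar\theta_j\}$ with the product coframe formed by the $\de v_l$, the $\de\bar v_l$ and a basis of $\n_\C^*$. On $U\times N$ both are invariant under left translations by $N$, so they differ by a matrix that depends only on $v$. In particular, the volume form of $X$ is a function of $v$ times the product volume form.

The span of $\hat T$ is dense in $\mathcal C^0(T)$. So a form lies in $K$ if and only if its coefficients have mean zero on every fibre of $\pi$, and this can be tested in either coframe. In other words, $K$ consists of the forms that read, in every chart,
\begin{equation}\label{eq:local}
\omega=\sum_{I,L}\de v_I\wedge\de\bar v_L\wedge\omega_{IL}(v)
\qquad\text{with}\qquad
\omega_{IL}(v)\in K_F:=\left(\forms\n_\C^*\right)^\perp\subseteq\forms F,
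\end{equation}
where $F$ carries a fixed invariant Hermitian metric.

The space $\forms\n_\C^*$ is reducing by \eqref{eq:matrix}, and it contains the harmonic forms of $F$ by Assumption \ref{ass:general}\eqref{a4}. So, by \S\ref{subsec:hodge}, the operator $\kappa$ of $F$ preserves $K_F$ and satisfies $\delbar\kappa+\kappa\delbar=\id$ there. For $\omega$ as in \eqref{eq:local}, put
\[
k_U\omega:=\sum_{I,L}(-1)^{|I|+|L|}\,\de v_I\wedge\de\bar v_L\wedge\kappa\bigl(\omega_{IL}(v)\bigr).
\]
Since $\kappa$ is continuous and independent of $v$, it preserves smoothness in $v$ and commutes with derivatives in $v$. Hence $k_U\omega$ is again of the form \eqref{eq:local}, and $\delbar k_U+k_U\delbar=\id$.

Cover $T$ by finitely many such balls $U_i$, take a subordinate partition of unity $\{\rho_i\}$, and set $k:=\sum_i\rho_i\,k_{U_i}\colon K\to K$. Then
\[
\delbar k+k\delbar=\id+R,
\qquad\text{where}\qquad
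R=\sum_{l=1}^n\de\bar v_l\wedge\sum_i\frac{\del\rho_i}{\del\bar v_l}\,k_{U_i}.
\]
The forms $\de\bar v_l$ are globally defined, and multiplication by them anti-commutes with each $k_{U_i}$. So every term of $R^{n+1}$ contains a product of $n+1$ of them, and $R^{n+1}=0$. Thus $\id+R$ is bijective on $K$, and Lemma \ref{lem:homotopy} applies.

\step{3}{Conclusion.}
Since $B$ is reducing, it suffices to show that a harmonic form $\omega$ orthogonal to $B$ is zero. The projection of $\omega$ onto any block is harmonic, by Lemma \ref{lem:blocks}. It vanishes by hypothesis for the blocks in \eqref{eq:B}, and by Step 1 for the others. So $\omega\in K$, and $\omega=0$ by Step 2. The remaining assertions follow from \S\ref{subsec:hodge} and Proposition \ref{prop:criterion}.
\end{proof}

It remains to recognize $B+\bar B$ as the complex of \cite{ak} in each of the two classes.

\subsection{Complex solvmanifolds of splitting type}

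The hypotheses of \cite[Assumption 2.11]{ak} are as follows.

\begin{assumption}\label{ass:split}
We have $G=\C^n\ltimes_\phi N$, where $N$ is a connected simply-connected nilpotent Lie group with a left-invariant complex structure, and $J$ is the product structure. Each $\phi(t)$ is a holomorphic automorphism of $N$, and the induced action on $\n$ is semi-simple. The lattice is $\Gamma=\Gamma_{\C^n}\ltimes_\phi\Gamma_N$, for lattices $\Gamma_{\C^n}\subset\C^n$ and $\Gamma_N\subset N$. Finally, $\forms\n_\C^*$ computes the Dolbeault cohomology of $\Gamma_N\backslash N$.
\end{assumption}

Choose a basis $Y_1,\dots,Y_m$ of $\n^{1,0}$ in which $\phi=\diag(\alpha_1,\dots,\alpha_m)$, and let $y_1,\dots,y_m$ be the dual invariant forms on $N$. Put $x_i:=\de z_i$ on $\C^n$. Any character of $\C^n$ is $\exp(\ell_1+\bar\ell_2)$ with $\ell_1,\ell_2$ complex linear, and it becomes holomorphic after division by the unitary character $\exp(\bar\ell_2-\ell_2)$. So there are unique unitary characters $\beta_j,\gamma_j$ for which $\alpha_j\beta_j^{-1}$ and $\bar\alpha_j\gamma_j^{-1}$ are holomorphic. As in \cite{kasuya-mathz,ak}, set
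\[
B_\Gamma:=\C\left\langle x_I\wedge(\alpha_P^{-1}\beta_P)\,y_P\wedge\bar x_L\wedge(\bar\alpha_Q^{-1}\gamma_Q)\,\bar y_Q\;\middle|\;(\beta_P\gamma_Q)|_\Gamma=1\right\rangle .
\]

\begin{thm}[{\cite[Theorem 2.16]{ak}}]\label{thm:split}
Under Assumption \ref{ass:split}, $C_\Gamma:=B_\Gamma+\bar B_\Gamma$ is a sub-complex of $\forms X$, and its inclusion induces $H^{p,q}_{BC}(C_\Gamma)\simeq H^{p,q}_{BC}(X)$ for all $p,q$.
\end{thm}

\begin{proof}
Take $S=\C^n$. For $t\in S$ we have $\Ad_t=\id\oplus\,\phi(t)_*$. So Assumption \ref{ass:general} holds, with the invariant coframe $\{x_i,\ \alpha_j^{-1}y_j\}$ and the characters $1,\dots,1,\alpha_1,\dots,\alpha_m$. The monomial $x_I\wedge\alpha_P^{-1}y_P\wedge\bar x_L\wedge\bar\alpha_Q^{-1}\bar y_Q$ has $\mu=\alpha_P\bar\alpha_Q$. The unitary character $\chi$ with $\chi/\mu$ holomorphic is $\beta_P\gamma_Q$, and it lies in $\hat T$ exactly when it is trivial on $\Gamma$. Hence $B=B_\Gamma$, and Theorem \ref{thm:general} applies.
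\end{proof}

\begin{rem}
Theorem \ref{thm:general} applies also when $\phi$ is not semi-simple, because Assumption \ref{ass:general}\eqref{a3} involves only the semi-simple parts of the commuting operators $\Ad_t$.
\end{rem}

\subsection{Complex parallelizable solvmanifolds}\label{subsec:par}

Now let $G$ be a complex Lie group, with nilradical $N$. Choose any connected complex nilpotent subgroup $S$ with $G=N\cdot S$, for instance the one generated by a Cartan sub-algebra. The weight decomposition of $\g^{1,0}$ under $S$ gives a basis in which $(\Ad_h)_{\mathrm s}=\diag(\alpha_1(h),\dots,\alpha_r(h))$ for $h\in S$, where the $\alpha_j$ are holomorphic characters. They are trivial on $S\cap N$, because $N$ acts unipotently, so we regard them as characters of $G/N$. Let $x_1,\dots,x_r$ be the dual invariant $(1,0)$-forms, and set
\[
B_\Gamma:=\C\left\langle x_I\wedge\frac{\bar\alpha_L}{\alpha_L}\,\bar x_L\;\middle|\;\left.\frac{\bar\alpha_L}{\alpha_L}\right|_\Gamma=1\right\rangle .
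\]
(In \cite{ak} this space is written $\wedge^\bullet\g_+^*\otimes_\C B^\bullet_\Gamma$.)

\begin{thm}[{\cite[Theorem 2.22]{ak}}]\label{thm:par}
Let $X=\Gamma\backslash G$ be a solvmanifold with $G$ a complex Lie group. Then $C_\Gamma:=B_\Gamma+\bar B_\Gamma$ is a sub-complex of $\forms X$, and its inclusion induces $H^{p,q}_{BC}(C_\Gamma)\simeq H^{p,q}_{BC}(X)$ for all $p,q$.
\end{thm}

\begin{proof}
The nilradical is a closed complex subgroup containing $[G,G]$. By Mostow's theorem \cite[Theorem 3.3]{raghunathan}, a lattice in a connected solvable Lie group meets the nilradical in a lattice. This gives condition \eqref{a1} of Assumption \ref{ass:general}. Condition \eqref{a2} holds because $G$ is complex, condition \eqref{a3} holds with $a_j=\alpha_j$, and condition \eqref{a4} is Proposition \ref{prop:sakane} for $N$.

The monomial $x_I\wedge\bar x_L$ has $\mu=\alpha_I\bar\alpha_L$. The character $\chi=\bar\alpha_L/\alpha_L$ is unitary, and $\chi/\mu=(\alpha_I\alpha_L)^{-1}$ is holomorphic. Hence $B=B_\Gamma$, and Theorem \ref{thm:general} applies.
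\end{proof}

\section{An example}

\begin{ex}[The completely-solvable Nakamura manifold]
Let $G=\C\ltimes_\phi\C^2$ with $\phi(z_1)=\diag(e^{x},e^{-x})$, where $z_1=x+\sqrt{-1}\,y$. Take a lattice $\Gamma=(a\Z+\sqrt{-1}\,b\Z)\ltimes_\phi\Gamma_{\C^2}$. Give $\de z_2,\de\bar z_2$ weight $1$, give $\de z_3,\de\bar z_3$ weight $-1$, and let $W_s$ be the span of the monomials of total weight $s$ in these four forms. The dimensions of the bi-graded pieces of $W_s$ have generating polynomials
\[
w_0=1+(u+v)^2+u^2v^2,\qquad w_{\pm1}=(u+v)(1+uv),\qquad w_{\pm2}=uv .
\]
In weight $s$ we have $\mu=e^{sx}$ and $\chi=e^{-\sqrt{-1}\,sy}$, which is trivial on $\Gamma$ exactly when $sb\in2\pi\Z$. Writing $A:=\wedge^\bullet\C\langle\de z_1,\de\bar z_1\rangle$, we get
\[
C_\Gamma=(A\wedge W_0)\oplus\bigoplus_{s\neq0,\ sb\in2\pi\Z}\left(e^{-sz_1}A\wedge W_s\ \oplus\ e^{-s\bar z_1}A\wedge W_s\right).
\]
Here $\del\delbar=0$. The closed forms are all of $A\wedge W_0$, the multiples of $\de z_1$ in $e^{-sz_1}A\wedge W_s$, and the multiples of $\de\bar z_1$ in $e^{-s\bar z_1}A\wedge W_s$. Therefore
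\[
\sum_{p,q}\dim H^{p,q}_{BC}(X)\,u^pv^q=(1+u)(1+v)\,w_0+(u+v+2uv)\sum_{s\neq0,\ sb\in2\pi\Z}w_s .
\]
For instance, the dimensions in bi-degrees $(1,1)$ and $(2,2)$ are $7$ and $11$ if $b\in2\pi\Z$, are $3$ and $7$ if $b\in\pi+2\pi\Z$, and are $3$ and $3$ otherwise. This agrees with the tables in \cite{ak}.
\end{ex}

\end{document}
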